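\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,framed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Analysis of Random Cuts for\\ Explainable $k$-Medians and $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev and Shan (ICML 2021) proved that any $k$-medians clustering in $\ell_1$ can be
turned, in polynomial time, into a threshold decision tree whose expected cost is larger by a
factor of $O(\log k\log\log k)$. We give an elementary proof of this theorem that takes about
a page and yields the better factor $3+\ln k$. It rests on one observation: if a random cut is
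used on the path of a point, then moving that cut to the front of the sequence of cuts does not
change the center assigned to the point. Half a page more gives the factor $1+H_{k-1}$, the
tight bound of Gupta, Pittu, Svensson, and Yuan (FOCS 2023). We also derive an $O(k\log k)$
bound for $k$-means.
\end{abstract}

\section{Introduction}

This paper concerns explainable clustering in the model of \citet{DFMR20}. In an ordinary
clustering, each point goes to the nearest of $k$ centers, and this decision may involve all of
its coordinates at once. An explainable clustering must instead be described by a
\emph{threshold tree}. This is a binary tree with $k$ leaves in which each internal node holds a
coordinate $i$ and a threshold $\theta$. A point $x$ moves to the left child if $x_i\le\theta$
and to the right child otherwise. The leaves divide a data set $X\subset\R^d$ into clusters
$P_1,\dots,P_k$, whose $k$-medians and $k$-means costs are
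\[
\cost_{\ell_1}(X,T)=\sum_{j=1}^k\min_{z\in\R^d}\sum_{x\in P_j}\|x-z\|_1,
\qquad
\cost_{\ell_2^2}(X,T)=\sum_{j=1}^k\min_{z\in\R^d}\sum_{x\in P_j}\|x-z\|_2^2 .
\]

How much does this restriction cost? \citet{DFMR20} showed that a given set of $k$ reference
centers can be converted to a tree at a loss of $O(k)$ for $k$-medians, and that a loss of
$\Omega(\log k)$ is sometimes necessary. The main theorem of \citet[Theorem~1.1]{MS21} lowers
the upper bound to $O(\log k\log\log k)$ by choosing the cuts at random. Later work removed
the $\log\log k$ factor. Our aim is a proof that is as simple as the algorithm.

\subsection{Our results}

Write $H_m=1+\frac12+\dots+\frac1m$. The costs $\cost_{\ell_1}(X,C)$ and
$\cost_{\ell_2^2}(X,C)$ of a set of centers $C$ are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:medians}
From any set $C\subset\R^d$ of $k$ centers, a randomized algorithm builds in time $O(k^2d)$ a
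threshold tree $T$ such that, for every data set $X$,
\[
\E[\cost_{\ell_1}(X,T)]\le(1+H_{k-1})\cdot\cost_{\ell_1}(X,C).
\]
\end{theorem}

\begin{theorem}\label{thm:means}
From any set $C\subset\R^d$ of $k$ centers, a randomized algorithm builds in polynomial time a
threshold tree $T$ such that, for every data set $X$,
\[
\E[\cost_{\ell_2^2}(X,T)]\le 2k(1+H_{k-1})\cdot\cost_{\ell_2^2}(X,C).
\]
\end{theorem}

These statements imply Theorems~1.1 and~1.2 of \citet{MS21}, each with a factor of
$\log\log k$ to spare. We do not treat their lower bounds or their algorithm for $k$-medians in
$\ell_2$. The bound in Theorem~\ref{thm:medians} and the order of the bound in
Theorem~\ref{thm:means} are known; our contribution is the proof.

A reader who wants only the main theorem of \citet{MS21} can stop after
Section~\ref{sec:medians}, which proves Theorem~\ref{thm:medians} with the factor $3+\ln k$.
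That section uses no outside result. Its tools are a union bound and the fact that reordering
i.i.d.\ samples preserves their distribution. Table~\ref{tab:proofs} compares it with earlier
proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Proof} & \textbf{Factor} & \textbf{Main ingredients}\\
\hline\hline
\citet{MS21} & $O(\log k\log\log k)$ & phases, supermartingale, three types of cuts\\
\citet{EMN22} & $O(\log k\log\log k)$ & distance scales, telescoping sums\\
\citet{MS23} & $2\ln k+2$ & exponential clocks, subgames, surprise sets\\
\citet{GPSY23}, first proof & $(1+o(1))\ln k$ & exponential clocks, quantiles, entropy\\
\citet{GPSY23}, second proof & $1+H_{k-1}$ & pseudo-derivative, extremal instances\\
\hline
Section~\ref{sec:medians} & $3+\ln k$ & moving one cut, union bound\\
Section~\ref{sec:improved} & $1+H_{k-1}$ & moving one cut, clocks, Harris's inequality\\
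\hline
\end{tabular}
\caption{Analyses of random cuts for explainable $k$-medians in $\ell_1$.}
\label{tab:proofs}
\end{table}

\subsection{Related work}

Variants of the random cut algorithm were found independently by \citet{MS21},
\citet{EMN22}, and \citet{GJPS21}. The last of these papers proved an $O(\log^2k)$ bound and
conjectured the factor $1+H_{k-1}$. \citet{GPSY23} proved the conjecture. They also showed
that this factor is exact for the algorithm and that no threshold tree can beat
$(1-o(1))\ln k$ in the worst case.

The simplest earlier proofs that we know are the exponential clock arguments of \citet{MS23}
and \citet{GPSY23}. Both are easiest when no cut separates a point from its nearest center and
from another center at the same time, and both need additional work for cuts that do. Neither
reaches $1+H_{k-1}$, for which \citet{GPSY23} give a separate and more technical argument.
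Our proof treats all cuts alike, and a single inequality, (\ref{eq:key}) below, gives both of
our constants.

Several ingredients come from this literature. All the papers above describe the algorithm by a
sequence of independent cuts. The ``only if'' half of Lemma~\ref{lem:rule} is observed by
\citet[Section~2.2]{EMN22}, and \citet{MS23} prove a related lemma on subgames.
\citet{EMN22} also bound a largest waiting time by a union bound, within each distance scale.
The clocks in Section~\ref{sec:improved} are those of \citet{GPSY23} and \citet{MS23}. The step
that we believe to be new is Lemma~\ref{lem:front}, which handles all scales together. It is a
discrete relative of the Mecke formula for Poisson processes \citep{LP17}, although we do not
use that formula.

For $k$-means, the embedding in Section~\ref{sec:embedding} is due to \citet{MS21}; we give a
shorter verification of it. \citet{EMN22} obtained the factor $O(k\log k)$ by another method
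and proved a lower bound of $\Omega(k)$. The factor $O(k\log\log k)$ of \citet{GPSY23} is
better than Theorem~\ref{thm:means}. For $k$-medians in other $\ell_p$ norms, see
\citet{MPS25}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C\subset\R^d$ is a set of $k\ge2$ distinct centers, and
\[
\cost_{\ell_1}(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|_1,
\qquad
\cost_{\ell_2^2}(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|_2^2 .
\]
Each leaf of our trees contains exactly one center. Let $T(x)$ be the center in the leaf of $x$.
Choosing this center as $z$ in each cluster gives
\begin{equation}\label{eq:proxy}
\cost_{\ell_1}(X,T)\le\sum_{x\in X}\|x-T(x)\|_1,
\qquad
\cost_{\ell_2^2}(X,T)\le\sum_{x\in X}\|x-T(x)\|_2^2 .
\end{equation}

A \emph{cut} is a pair $(i,\theta)\in\{1,\dots,d\}\times\R$. It \emph{separates} points $y$ and
$z$ if $\min(y_i,z_i)\le\theta<\max(y_i,z_i)$. Otherwise, $y$ and $z$ are on the same side of it.
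We measure sets of cuts by adding their lengths in the $d$ coordinates. The cuts that separate
$y$ and $z$ then have measure $\|y-z\|_1$. Running times count operations on real numbers,
including drawing a uniform sample from an interval.

\section{Algorithm Overview}\label{sec:overview}

We use the version of the algorithm that draws a fresh cut at every node, described in the last
section of \citet{MS21}. The tree is $T=\textsc{Build}(C)$.

\begin{framed}
\noindent\textsc{Build}$(B)$, for a nonempty set of centers $B\subseteq C$:
\begin{enumerate}
\item If $|B|=1$, return a leaf.
\item Draw $(i,\theta)$ uniformly from the set of cuts that separate some two centers of $B$,
\[
R(B)=\bigcup_{j=1}^d\,\{j\}\times\Big[\min_{b\in B}b_j,\ \max_{b\in B}b_j\Big).
\]
\item Return a node with the cut $(i,\theta)$, left subtree
\textsc{Build}$(\{b\in B:b_i\le\theta\})$, and right subtree
\textsc{Build}$(\{b\in B:b_i>\theta\})$.
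\end{enumerate}
\end{framed}

Both recursive calls receive nonempty sets, so the tree has $k$ leaves and $k-1$ internal nodes.
Each node takes time $O(kd)$, and the total is $O(k^2d)$.

Here is the idea of the analysis. Imagine that cuts arrive one at a time, and consider a point
$x$ with nearest center $c$. A cut separates $x$ from $c$ with probability proportional to
$\|x-c\|_1$. It can divert $x$ to another center $a$ only if it arrives before $a$ and $c$ have
been separated. This window has expected length proportional to $1/\|a-c\|_1$, which cancels the
damage $\|a-c\|_1$. Adding up over all $a$ would lose a factor of $k$. However, the center to
which a cut diverts $x$ does not depend on when in the window the cut arrives. So each cut is
charged for only one $a$, and the sum over centers becomes a maximum.

\section{Analysis for \texorpdfstring{$k$-medians in $\ell_1$}{k-medians in l1}}
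\label{sec:medians}

In this section we bound the expected cost of a single point. Taking $c$ to be the center
nearest to $x$, summing over $x\in X$, and using (\ref{eq:proxy}) gives
$\E[\cost_{\ell_1}(X,T)]\le(3+\ln k)\cdot\cost_{\ell_1}(X,C)$.

\begin{theorem}\label{thm:basic}
For every $x\in\R^d$ and every $c\in C$, the tree $T=\textsc{Build}(C)$ satisfies
\[
\E\|x-T(x)\|_1\le(3+\ln k)\cdot\|x-c\|_1 .
\]
\end{theorem}

\begin{proof}
Choose $M$ so that $x$ and all centers lie in $(-M,M)^d$, and put $L=2dM$. Let
$\omega=(\omega_0,\omega_1,\dots)$ be independent uniform cuts from
$\{1,\dots,d\}\times[-M,M]$. Each of them separates two points $y,z$ of this cube with
probability $\|y-z\|_1/L$. We may assume that every two centers are separated infinitely often.
This event has probability one and is unaffected by reordering finitely many cuts.

Start with $B=C$ and read the cuts in order. If a cut lies in $R(B)$, remove from $B$ the
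centers that it separates from $x$; otherwise skip it. Eventually one center $W=W(\omega)$
remains. Given the past, the next cut that is not skipped is uniform in $R(B)$. So this process
simulates \textsc{Build} along the path of $x$, and $W$ has the same distribution as $T(x)$.

\begin{lemma}\label{lem:rule}
Let $a\in C$. Then $W=a$ if and only if, for every other center $b$, the first cut that
separates $a$ and $b$ has $x$ on the side of $a$.
\end{lemma}

\begin{proof}
Suppose that $W=a$. Since $a$ is never removed, $b$ can be removed only by a cut that separates
it from $a$. Thus both are in $B$ when the first such cut arrives, and this cut is not skipped.
As $a$ survives it, $x$ is on the side of $a$. If instead $W=b\ne a$, the same argument puts $x$
on the side of $b$, so the condition fails for $a$.
\end{proof}

Let $A$ be the event that $\omega_0$ separates $x$ and $c$. For each center $a\ne c$, define
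\[
\tau_a=\min\{n\ge1:\ \omega_n\text{ separates $a$ and $c$}\},
\qquad
p_a=\|a-c\|_1/L\in(0,1).
\]
Then $\pr[A]=\|x-c\|_1/L$ and $\pr[\tau_a>n]=(1-p_a)^n$ for integers $n\ge0$. The variables
$\tau_a$ do not involve $\omega_0$, so they are jointly independent of $A$.

\begin{lemma}[Move to front]\label{lem:front}
For every center $a\ne c$,
\[
\pr[W=a]\le\E\big[\ind\{W=a\}\cdot\ind_A\cdot\tau_a\big].
\]
\end{lemma}

\begin{proof}
For $n\ge0$, let $F_n$ be the event that $W=a$ and that $\omega_n$ is the first of
$\omega_0,\omega_1,\dots$ to separate $a$ and $c$. Move $\omega_n$ to the front:
\[
\omega'=(\omega_n,\omega_0,\dots,\omega_{n-1},\omega_{n+1},\omega_{n+2},\dots).
\]
If $F_n$ holds for $\omega$, then $\omega_n$ has $x$ on the side of $a$ by
Lemma~\ref{lem:rule}. Hence $\omega'$ has three properties.
\begin{itemize}
\item $W(\omega')=a$. For any center $b\neq a$, the first cut of $\omega'$ that separates $a$
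and $b$ is either $\omega_n$ or the first such cut of $\omega$. Both have $x$ on the side of
$a$, so Lemma~\ref{lem:rule} applies.
\item $A$ holds for $\omega'$, since $\omega_n$ has $x$ and $a$ on one side and $c$ on the other.
\item $\tau_a(\omega')>n$, since positions $1,\dots,n$ of $\omega'$ hold
$\omega_0,\dots,\omega_{n-1}$.
\end{itemize}
For each fixed $n$, the sequences $\omega'$ and $\omega$ have the same distribution. Therefore
\[
\pr[F_n]\le\pr[W=a,\ A,\ \tau_a>n].
\]
Sum over $n\ge0$. The events $F_n$ partition $\{W=a\}$, and
$\sum_{n\ge0}\ind\{\tau_a>n\}=\tau_a$.
\end{proof}

Let $Z=\max_{a\ne c}p_a\tau_a$. Multiply Lemma~\ref{lem:front} by $\|a-c\|_1=Lp_a$ and sum over
$a\ne c$. At most one of the events $\{W=a\}$ occurs, and $Z$ is independent of $A$, so
\[
\E\|W-c\|_1
\le L\cdot\E\Big[\ind_A\sum_{a\ne c}\ind\{W=a\}\,p_a\tau_a\Big]
\le L\cdot\pr[A]\cdot\E[Z]
=\|x-c\|_1\cdot\E[Z].
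\]
By the triangle inequality,
\begin{equation}\label{eq:key}
\E\|x-T(x)\|_1\le(1+\E[Z])\cdot\|x-c\|_1 .
\end{equation}
Finally, for every $s\ge0$,
\[
\pr[p_a\tau_a>1+s]=(1-p_a)^{\lfloor(1+s)/p_a\rfloor}\le(1-p_a)^{s/p_a}\le e^{-s}.
\]
A union bound gives $\E[Z]\le1+\int_0^\infty\min(1,ke^{-s})\,ds=2+\ln k$, which proves
Theorem~\ref{thm:basic}.
\end{proof}

\section{Improved Analysis for \texorpdfstring{$k$-medians in $\ell_1$}{k-medians in l1}}
\label{sec:improved}

The tight constant needs only a better estimate of $\E[Z]$. We use two standard facts.
\begin{itemize}
\item \emph{Coloring} \citep{Kingman93}. If the points of a rate-one Poisson process are colored
independently, with color $J$ having probability $q_J$, then the color classes are independent
Poisson processes with rates $q_J$.
\item \emph{Harris's inequality} \citep{Harris60,EPW67}. Let $G_1,\dots,G_m$ be events determined
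by finitely many independent real random variables. If each event is preserved whenever a
variable is decreased, then $\pr[\bigcap_jG_j]\ge\prod_j\pr[G_j]$.
\end{itemize}

\begin{theorem}\label{thm:tight}
For every $x\in\R^d$ and every $c\in C$, the tree $T=\textsc{Build}(C)$ satisfies
\[
\E\|x-T(x)\|_1\le(1+H_{k-1})\cdot\|x-c\|_1 .
\]
\end{theorem}

\begin{proof}
By (\ref{eq:key}), it suffices to show that $\E[Z]\le H_{k-1}$. Let $\omega_1,\omega_2,\dots$
arrive at the times $t_1<t_2<\cdots$ of an independent rate-one Poisson process, and put
$h_a=t_{\tau_a}$. Since $\E[t_n]=n$, we have $\E[h_a\mid\omega]=\tau_a$. By convexity of the
maximum, $\E[Z]\le\E[\max_{a\ne c}p_ah_a]$.

Color each cut by the set $J$ of centers that it separates from $c$. The first arrival times
$g_J$ of the colors with positive probability are independent exponential variables. Thus
$h_a=\min_{J\ni a}g_J$ is exponential with rate $\sum_{J\ni a}q_J=p_a$. Each of the $k-1$
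events $\{p_ah_a\le s\}$ has probability $1-e^{-s}$ and is preserved when any $g_J$ is
decreased. Harris's inequality and the substitution $v=1-e^{-s}$ give
\[
\E\Big[\max_{a\ne c}p_ah_a\Big]
\le\int_0^\infty\Big(1-(1-e^{-s})^{k-1}\Big)\,ds
=\int_0^1\frac{1-v^{k-1}}{1-v}\,dv=H_{k-1}.\qedhere
\]
\end{proof}

Summing over $x\in X$ as before proves Theorem~\ref{thm:medians}.

\section{Terminal Embedding of \texorpdfstring{$\ell_2^2$ into $\ell_1$}{squared l2 into l1}}
\label{sec:embedding}

Following \citet{MS21}, we reduce $k$-means to $k$-medians by rescaling each coordinate. Let
$K_i=\{c_i:c\in C\}$, and define
\[
\psi_i(t)=2\int_0^t\dist(s,K_i)\,ds,
\qquad
\psi(x)=(\psi_1(x_1),\dots,\psi_d(x_d)).
\]
Each $\psi_i$ is a strictly increasing bijection of $\R$. It consists of at most $2k$ quadratic
pieces, so it can be evaluated and inverted in polynomial time.

\begin{lemma}\label{lem:embedding}
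For every $x\in\R^d$ and $c\in C$,
\[
\|\psi(x)-\psi(c)\|_1\le\|x-c\|_2^2\le2k\cdot\|\psi(x)-\psi(c)\|_1 .
\]
\end{lemma}

\begin{proof}
It suffices to treat one coordinate $i$. Let $I$ be the interval between $x_i$ and $c_i$, so
that $|\psi_i(x_i)-\psi_i(c_i)|=2\int_I\dist(s,K_i)\,ds$. Since $\dist(s,K_i)\le|s-c_i|$, this is
at most $|I|^2$.

For the other direction, the at most $k-1$ points of $K_i$ in the interior of $I$ divide $I$ into
at most $k$ pieces, of lengths $\lambda_1,\lambda_2,\dots$. Inside a piece, $\dist(s,K_i)$ is at
least the distance from $s$ to the nearer end of the piece. By the Cauchy--Schwarz inequality,
\[
2\int_I\dist(s,K_i)\,ds\ge\sum_j\frac{\lambda_j^2}{2}\ge\frac{|I|^2}{2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Let $T'=\textsc{Build}(\psi(C))$, and obtain $T$ by replacing each cut $(i,\theta)$ of $T'$ with
$(i,\psi_i^{-1}(\theta))$. Then $\psi(T(x))=T'(\psi(x))$ for all $x$. Let $c$ be the center
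nearest to $x$ in $\ell_2$. By Lemma~\ref{lem:embedding} and Theorem~\ref{thm:tight},
\begin{align*}
\E\|x-T(x)\|_2^2
&\le2k\cdot\E\|\psi(x)-T'(\psi(x))\|_1\\
&\le2k(1+H_{k-1})\cdot\|\psi(x)-\psi(c)\|_1
\le2k(1+H_{k-1})\cdot\|x-c\|_2^2 .
\end{align*}
Sum over $x\in X$ and apply (\ref{eq:proxy}).
\end{proof}

\end{document}
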